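\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Weierstrass factorization for Dirichlet series]{Weierstrass factorization and common zeros for vertical limits of Dirichlet series}
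\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-zero Dirichlet series in a Hardy space $\sH^p$, and more generally in a Nevanlinna class $\sN_+$, is an essentially unique convergent product of primes of $\sN_+$. This rests on a characterization of the zero divisors of $\sN_+$ by a Blaschke condition, which we obtain by solving the second Cousin problem on the polydisc with estimates independent of the dimension. For series with non-zero constant term, we deduce that the common zeros of almost every vertical limit are exactly those of a greatest common divisor. Under Carlson's mean value condition, a positive density of common zeros forces a common factor. We also characterize subsets of zero sets of $\sH^p$ up to an arbitrarily small translation, and we show that greatest common divisors cannot be found within the Hardy spaces.
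\end{abstract}

\maketitle

\section{Introduction}

We begin with a summary. It is known how to count the zeros of the vertical limits of a Dirichlet series in the Hardy space $\sH^p$, and this paper describes how those zeros are put together. We show that a Blaschke condition characterizes their divisors, that they split uniquely into zero sets of prime Dirichlet series, and that two series can share them only by sharing a factor. The factors lie in a Nevanlinna class, which cannot be replaced by a Hardy space.

To make this precise, let $\bC_\kappa=\{s:\Re s>\kappa\}$, let $p_1<p_2<\cdots$ be the prime numbers, and put $\fp^{-s}=(p_1^{-s},p_2^{-s},\dots)$. Sequences are multiplied coordinatewise and truncated when necessary. Haar measure on $\bT^d$ is denoted by $m_d$, where $1\le d\le\infty$. A point $\chi\in\bT^\infty$ determines a completely multiplicative function through $\chi(p_j)=\chi_j$, and the \emph{vertical limits} of $f(s)=\sum a_nn^{-s}$ are the series $f_\chi(s)=\sum a_n\chi(n)n^{-s}$. We write $f(+\infty)=a_1$, and call $f$ \emph{normalized} if $a_1=1$.

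The $d$th \emph{Abschnitt} $A_df$ retains the terms of $f$ for which $n$ has no prime factor beyond $p_d$. It converges absolutely in $\bC_0$ exactly when $A_df(s)=F_d(\fp^{-s})$ for a function $F_d$ analytic in the polydisc $\bD^d$, and we shall use capital letters in this way throughout. For $1\le p<\infty$, the space $\sH^p$ consists of the series with $\sup_d\|F_d\|_{H^p(\bD^d)}<\infty$.

A function in $\sH^p$ need not continue beyond $\bC_{1/2}$, but almost all of its vertical limits continue to $\bC_0$ \cite{Hel,Bay}. Building on work of Borchsenius and Jessen \cite{BJ} and of Brevig and Perfekt \cite{BP}, Andersson \cite{And} proved that their zeros have a mean distribution. Namely, if $\sZ(\varphi)$ denotes the zeros of $\varphi$ in $\bC_0$, repeated according to multiplicity, and
$$\sM_T(Z,\sigma)=\frac{\pi}{T}\sum_{s\in Z,\ |\Im s|<T}(\Re s-\sigma)^+,$$
then for normalized $f\in\sH^p$ the quantity $\sM_T(\sZ(f_\chi),\sigma)$ converges almost surely to the Jessen function of $f$. In the unit disc, the corresponding formula of Jensen is the first step toward the factorization theorems of Blaschke and Weierstrass. We carry out the remaining steps in the following algebra.

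\begin{definition}
The class $\sN_+$ consists of the Dirichlet series $f$ such that every $F_d$ is analytic in $\bD^d$ and
$$\|f\|_\sigma=\sup_d\int_{\bT^d}\log\bigl(1+|F_d(\chi\fp^{-\sigma})|\bigr)\dd m_d(\chi)<\infty\qquad\text{for all }\sigma>0.$$
\end{definition}

This is an integral domain containing every $\sH^p$. It is a version of the Nevanlinna classes of \cite{BP,GNZ} in which no uniformity is required as $\sigma\downarrow0$; the use of Abschnitte for this purpose was suggested in \cite{BP}. We will see that its elements converge in $\bC_{1/2}$ and that almost all of their vertical limits continue to $\bC_0$. As usual, a non-zero non-unit is \emph{prime} if it divides a product only when it divides one of the factors.

\begin{theorem}[Weierstrass factorization]\label{thm:factor}
Let $f\in\sN_+$ with $f(+\infty)\ne0$. There are a unit $u$ and an at most countable family of normalized primes $g_j$ of $\sN_+$ such that
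$$f=u\prod_jg_j,\qquad\sum_j\|g_j-1\|_\sigma<\infty\quad\text{for all }\sigma>0.$$
The primes are unique up to order and multiplication by units. Moreover, the following hold for almost every $\chi\in\bT^\infty$.
\begin{enumerate}[(a),font=\normalfont]
\item The product $u_\chi\prod_j(g_j)_\chi$ converges to $f_\chi$ absolutely and locally uniformly in $\bC_0$, and $u_\chi$ has no zeros.
\item The zeros of $(g_j)_\chi$ are simple, and $\lim_{T\to\infty}\sM_T(\sZ((g_j)_\chi),\sigma)>0$ for small $\sigma$.
\item If $g_i/g_j$ is not a unit, then $(g_i)_\chi$ and $(g_j)_\chi$ have no common zero.
\end{enumerate}
\end{theorem}

The closest earlier results that we know of are Ritt's factorization theory for finite exponential sums \cite{Rit} and the theorem of Cashwell and Everett \cite{CE} that formal Dirichlet series form a unique factorization domain. In the formal ring every normalized series is a unit, so factorization there does not detect zeros. By contrast, a normalized element of $\sN_+$ is a unit exactly when almost all of its vertical limits are zero-free. Helson's almost sure Riemann hypothesis \cite{Hel}, for instance, says that $\zeta(s+1/2)$ is a unit.

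The main difficulty is to construct a Dirichlet series with given zeros. By a \emph{divisor} we mean a sequence $D=(D_d)_{d\ge1}$, where $D_d$ is the zero set, with multiplicities, of an analytic function $F_d$ on $\bD^d$ with $F_d(0)=1$, and where $D_{d+1}$ restricts to $D_d$ on $\{z_{d+1}=0\}$. Its \emph{Jessen function} is
\begin{equation}\label{eq:jessen}
\sJ(D,\sigma)=\sup_d\int_{\bT^d}\log|F_d(\chi\fp^{-\sigma})|\dd m_d(\chi).
\end{equation}
The $d$th integral depends only on $D_d$. By the Jensen formula of \cite{BP}, it is the limit of $\sM_T(Z,\sigma)$ for $Z=\{s:\fp^{-s}\in D_d\}$. If $D$ is the divisor of a normalized $f\in\sN_+$, then we also write $\sJ(f,\sigma)$.

\begin{theorem}[Blaschke condition]\label{thm:blaschke}
A divisor $D$ is the divisor of an element of $\sN_+$ if and only if $\sJ(D,\sigma)<\infty$ for all $\sigma>0$.
\end{theorem}

Prescribing zeros of almost periodic functions in a strip was studied by Favorov, Rashkovskii and Ronkin \cite{FRR}, and Cousin problems in Banach spaces by Lempert \cite{Lem}. Neither theory applies here, because in the strip $0<\Re s\le1/2$ our functions exist only for almost every $\chi$. What is needed is an integral estimate on $\bT^d$ that does not depend on $d$. We prove two such estimates: a reverse H\"older inequality for plurisubharmonic functions (Theorem~\ref{thm:holder}), and a bound showing that the convergence factors in Weierstrass's construction are close to polynomials in $\chi$ (Lemma~\ref{lem:key}).

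We turn to common zeros. Let $\sZ(\varphi_1,\varphi_2)$ denote the common zeros of $\varphi_1$ and $\varphi_2$, each with the smaller of its two multiplicities. A somewhere convergent Dirichlet series $f$ satisfies \emph{Carlson's condition} if it continues analytically to $\bC_0$ and
$$\sup_{\sigma>\kappa}\sup_{T\ge1}\frac1{2T}\int_{-T}^T|f(\sigma+it)|\dd t<\infty\qquad\text{for all }\kappa>0.$$
In that case $f(\cdot+\kappa)\in\sH^1$ for all $\kappa>0$ by a theorem of Brevig and Kouroupis \cite{BK} (see \cite[Theorem 2.1]{And}), so $f\in\sN_+$.

\begin{theorem}[Common zeros]\label{thm:common}
Let $f,g\in\sN_+$ with $f(+\infty)\neq0$. Then $f$ and $g$ have a normalized greatest common divisor $h$ in $\sN_+$.
\begin{enumerate}[(a),font=\normalfont]
\item For almost every $\chi$ we have $\sZ(f_\chi,g_\chi)=\sZ(h_\chi)$ and
$$\lim_{T\to\infty}\sM_T(\sZ(f_\chi,g_\chi),\sigma)=\sJ(h,\sigma)\qquad\text{for all }\sigma>0.$$
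\item If $f$ and $g$ satisfy Carlson's condition, then
$$\limsup_{T\to\infty}\sM_T(\sZ(f,g),\sigma)\le\sJ(h,\sigma)\qquad\text{for all }\sigma>0.$$
\end{enumerate}
\end{theorem}

There is no exceptional set in (b). It shows that if the common zeros of $f$ and $g$ have positive upper density in one closed vertical strip in $\bC_0$, however thin, then $f$ and $g$ have a common prime factor. This may be compared with Shapiro's conjecture \cite{Sha} that two exponential polynomials with infinitely many common zeros have a common factor. We do not address that conjecture: our result requires positive density, but it applies to infinite series, also beyond their half-plane of convergence.

Our last theorem explains what remains true within the Hardy spaces. Let $\nu_\sigma(\varphi)$ be the number of zeros of $\varphi$ with $\Re s\ge\sigma$ and $0\le\Im s\le1$. The Blaschke condition is a condition on the first moment of this number, whereas Hardy spaces correspond to exponential moments.

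\begin{theorem}[Zeros in Hardy spaces]\label{thm:hardy}\leavevmode
\begin{enumerate}[(a),font=\normalfont]
\item Let $f\in\sN_+$ be normalized and let $1\le p<\infty$. The following are equivalent.
\begin{enumerate}[(i),font=\normalfont]
\item For every $\sigma>0$ there is a normalized $g\in\sH^p$ with $\sZ(f_\chi(\cdot+\sigma))\subseteq\sZ(g_\chi)$ for almost every $\chi$.
\item For every $\sigma>0$ there is a $\lambda>0$ with $\int_{\bT^\infty}e^{\lambda\nu_\sigma(f_\chi)}\dd m_\infty(\chi)<\infty$.
\end{enumerate}
\item There are normalized $f,g\in\bigcap_{p<\infty}\sH^p$ such that no greatest common divisor $h$ of $f$ and $g$ satisfies $h(\cdot+\sigma)\in\sH^1$ for any $\sigma<1/2$.
\end{enumerate}
\end{theorem}

The number $1/2$ is optimal, since every element of $\sN_+$ is bounded in $\bC_\sigma$ for $\sigma>1/2$.

\subsection*{Organization.} Section~\ref{sec:prelim} sets up notation and recalls some facts about plurisubharmonic functions. The reverse H\"older inequality is proved in Section~\ref{sec:holder} and applied there to vertical limits. Section~\ref{sec:blaschke} contains the proof of Theorem~\ref{thm:blaschke}, and Section~\ref{sec:factor} the proofs of Theorems~\ref{thm:common} and~\ref{thm:factor}. Theorem~\ref{thm:hardy} is proved in Section~\ref{sec:hardy}.

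\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Hor} for background on several complex variables. A plurisubharmonic function on a polydisc is majorized by its Poisson integrals. Its mean over the torus of radii $e^{x_1},\dots,e^{x_d}$ is convex in $x$ and non-decreasing in each $x_j$. In particular, if $V_d$ is plurisubharmonic near $\overline{\bD}{}^d$, finite at $0$, and $V_{d+1}(\cdot,0)=V_d$, then $(V_d(\chi))_d$ is a submartingale on $\bT^\infty$.

Suppose that $G^{(d)}$ is analytic in $\bD^d$ and that, for each $\sigma>0$, the means of $\log(1+|G^{(d)}|)$ over $\fp^{-\sigma}\bT^d$ are bounded in $d$. By Montel's theorem, a subsequence converges locally uniformly on every $\bD^e$, and the limits are the Abschnitte of a series $g\in\sN_+$. We call $g$ a \emph{diagonal limit}. By the monotonicity of means, it inherits uniform bounds on the means of $\log(1+|G^{(d)}-1|)$ or $|G^{(d)}|^p$.

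It is convenient to have a periodic substitute for the Kronecker flow. Put $\omega_j=\lceil\log p_j\rceil$ and
$$w\cdot z=(w^{\omega_1}z_1,\dots,w^{\omega_d}z_d),\qquad\|V\|_{q,r}=\Bigl(\int_{\bT^d}|V(r\cdot\chi)|^q\dd m_d(\chi)\Bigr)^{1/q}.$$
Norms with the single index $q$ on functions of $\chi$ are $L^q$ norms for Haar measure. A polynomial $Q$ has \emph{weight} $k$ if $Q(w\cdot z)=w^kQ(z)$. The two families of tori can be compared by means of
\begin{equation}\label{eq:radii}
p_j^{-2\sigma}\le e^{-\sigma\omega_j}\le p_j^{-\sigma}.
\end{equation}

The first lemma is Bayart's iteration \cite{Bay} of Weissler's inequality, stated for logarithmically plurisubharmonic functions in the spirit of \cite{GKLZ}.

\begin{lemma}\label{lem:weissler}
Let $q\ge1$, and let $\varrho=(\varrho_j)$ be a sequence in $(0,1)$ tending to zero. If $\log W$ is plurisubharmonic near $\overline{\bD}{}^d$, then
$$\|W(\varrho\,\cdot)\|_q\le\|W\|_1\prod_{\varrho_j^2>1/q}(1-\varrho_j^2)^{-1}.$$
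\end{lemma}

\begin{proof}
If $d=1$ and $W\not\equiv0$, then $W\le|O|$ in $\bD$, where $O$ is the outer function with modulus $W$ on $\bT$. Weissler's inequality \cite{Wei} gives $\|O(\varrho_1\cdot)\|_q\le\|O\|_1$ when $\varrho_1^2\le1/q$. Otherwise we use $|O(z)|\le\|O\|_1/(1-|z|^2)$. Minkowski's integral inequality allows us to apply this to one variable at a time.
\end{proof}

Now let $F$ be analytic in $\bD^d$ with $F(0)=1$. For $\chi\in\bT^d$, let $w_1,w_2,\dots$ be the zeros of $w\mapsto F(w\cdot\chi)$ in $\bD$, and let $n(r,\chi)$ be the number of them with $|w_i|<r$. The function
$$N(z)=\int_\bT\log|F(w\cdot z)|\dd m_1(w)$$
is plurisubharmonic and non-negative, and $N(r\cdot\chi)=\sum_i\log^+(r/|w_i|)$ by Jensen's formula. Put
$$J(F,r)=\|N\|_{1,r}=\int_{\bT^d}\log|F(r\cdot\chi)|\dd m_d(\chi).$$
Then
\begin{equation}\label{eq:nJ}
\|n(r,\cdot)\|_1\le\frac{J(F,R)}{\log(R/r)},\qquad0<r<R<1.
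\end{equation}
Since $J(F,r)$ depends only on the zero divisor of $F$, we also write $J(D_d,r)$, and we set $J(D,r)=\sup_dJ(D_d,r)$ for a divisor $D$. The sequence $J(D_d,r)$ is non-decreasing. Hence $J(\cdot,r)$ is countably additive, by monotone convergence. By \eqref{eq:radii},
\begin{equation}\label{eq:JJ}
\sJ(D,2\sigma)\le J(D,e^{-\sigma})\le\sJ(D,\sigma).
\end{equation}
We write $D_d|_e$ for the restriction of $D_d$ to $\bD^e$. By Cousin's theorem, every locally finite sum of irreducible hypersurfaces in $\bD^d$ is the zero divisor of an analytic function. Note that a monotone sequence of such sums, bounded above by a fixed one, is eventually constant on each compact set.

\begin{lemma}\label{lem:division}
Let $f,g\in\sN_+$ with $f$ normalized. If $F_d$ divides $G_d$ for every $d$, then $g/f\in\sN_+$. Moreover, $f$ is a unit if and only if its divisor is zero, and this holds if and only if $\sJ(f,\sigma)=0$ for all $\sigma>0$.
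\end{lemma}

\begin{proof}
We have $\log^+|G_d/F_d|\le\log^+|G_d|+\log^-|F_d|$. The mean of $\log^-|F_d|$ over a torus is at most that of $\log^+|F_d|$, because $F_d(0)=1$. This proves the first claim, and the choice $g=1$ gives the second. If $\sJ(f,\cdot)=0$, then $N=0$ for every $d$, so no $F_d$ has a zero. The converse is clear.
\end{proof}

\section{A reverse H\"older inequality and vertical limits}\label{sec:holder}

In this section we extend the conclusion of Lemma~\ref{lem:weissler} to functions whose logarithm need not be plurisubharmonic, such as $N$ and $\log(1+|F|)$. Reverse H\"older inequalities independent of the dimension are known for analytic functions of bounded Chebyshev degree \cite{Bru}. No such restriction appears below, at the price of shrinking the torus.

\begin{theorem}\label{thm:holder}
Let $0<r<R<1$ and $1\le q<\infty$. There is a constant $C$, independent of $d$, such that
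$$\|V\|_{q,r}\le C\|V\|_{1,R}$$
for every plurisubharmonic function $V\ge0$ on $\bD^d$.
\end{theorem}

\begin{proof}
After rescaling, we may suppose that $R=1$, that $V$ is defined near $\overline{\bD}{}^d$, and that $\|V\|_1=1$. Put $\rho=\sqrt r$ and $V^\circ(z)=\int_\bT V(w\cdot z)\dd m_1(w)$. The Poisson inequality in $w$ gives $V(r\cdot\chi)\le\frac{1+\rho}{1-\rho}V^\circ(\rho\cdot\chi)$, so it is enough to bound $\|V^\circ\|_{q,\rho}$.

Fix an integer $k\ge1$, and let $\Omega=\{z\in\bD^d:V^\circ(z)<2^{k+2}\}$. This open set is pseudoconvex, contains $0$, and is preserved by $z\mapsto w\cdot z$ for $|w|\le1$. Hence $\{(z,w)\in\bC^{d+1}:w\cdot z\in\Omega\}$ is a pseudoconvex complete Hartogs domain over $\bC^d$. By Hartogs's theorem it equals $\{|w|\mu(z)<1\}$, where $\log\mu$ is plurisubharmonic on $\bC^d$. Clearly $\mu(w\cdot z)=|w|\mu(z)$ and $\Omega=\{\mu<1\}$.

If $\chi\in\bT^d$ and $V^\circ(\chi)<2^{k+2}$, then $\mu(\chi)\le1$. Thus $m_d\{\mu>1\}\le2^{-k-2}$. Lemma~\ref{lem:weissler} with $\varrho_j=2^{-\omega_j/2}$ gives $\|\mu^k\|_2\le2^{k/2}\|\mu^k\|_1$. By the Cauchy--Schwarz inequality,
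$$\|\mu^k\|_1\le1+2^{-(k+2)/2}\|\mu^k\|_2\le1+\tfrac12\|\mu^k\|_1,$$
and so $\|\mu^k\|_1\le2$. We apply Lemma~\ref{lem:weissler} again, with $\varrho_j=\rho^{\omega_j/2}$ and an exponent $q'$, and obtain $\|\mu^k\|_{q'}\le C'\rho^{-k/2}$ with $C'=C'(\rho,q')$. If $V^\circ(\rho\cdot\chi)\ge2^{k+2}$, then $\mu(\chi)\ge1/\rho$. Therefore
$$m_d\{\chi:V^\circ(\rho\cdot\chi)\ge2^{k+2}\}\le(C'\rho^{k/2})^{q'}.$$
Choose $q'$ with $\rho^{q'/2}<2^{-q}$ and sum over $k$.
\end{proof}

This gives the basic properties of $\sN_+$. Part (a) below is closely related to the extension of Nevanlinna functions to $\ell^2$ studied in \cite{Jen}.

\begin{lemma}\label{lem:vertical}
Let $f\in\sN_+$, let $\kappa>1/2$, and let $K\subseteq\bC_0$ be compact. There are $\sigma,C>0$, independent of $f$, with the following properties.
\begin{enumerate}[(a),font=\normalfont]
\item We have $\log(1+|A_df_\chi|)\le C\|f\|_\sigma$ in $\bC_\kappa$ for all $d$ and $\chi$.
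\item The function $\chi\mapsto\sup_d\sup_K\log(1+|A_df_\chi|)$ has $L^2$ norm at most $C\|f\|_\sigma$.
\end{enumerate}
Consequently $f$ converges uniformly in $\bC_\kappa$, and for almost every $\chi$ the functions $A_df_\chi$ converge locally uniformly in $\bC_0$ to a continuation of $f_\chi$.
\end{lemma}

\begin{proof}
Let $V=\log(1+|F_d|)$. By Theorem~\ref{thm:holder} and \eqref{eq:radii}, the $L^2$ norm of $V$ on $\fp^{-3\sigma}\bT^d$ is at most $C_\sigma\|f\|_\sigma$. If $a=\kappa-3\sigma>1/2$ and $s\in\bC_\kappa$, then the Poisson kernel of this torus at $\chi\fp^{-s}$ has squared $L^2$ norm at most $\prod_j(1+p_j^{-2a})/(1-p_j^{-2a})<\infty$. This proves (a). If also $K\subseteq\bC_{3\sigma}$, then the sub-mean value inequality in $s$ bounds the $L^2$ norm of $\sup_K\log(1+|A_df_\chi|)$ uniformly in $d$. These functions form a submartingale, so Doob's inequality gives (b).

By (a) we have $a_n=O(n^\kappa)$, so $f$ converges absolutely in some half-plane. The remaining claims follow from Vitali's theorem and Bohr's theorem that the abscissas of boundedness and of uniform convergence agree.
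\end{proof}

\begin{remark}
Although we do not need it, $\sN_+$ can be described without Abschnitte. A somewhere convergent Dirichlet series $f$ lies in $\sN_+$ if and only if almost every $f_\chi$ continues to $\bC_0$ and the $L^2$ norm of $\log^+|f_\chi(\sigma)|$ is locally bounded for $\sigma>0$. Necessity is (b). For sufficiency, let $0<\kappa<1$, and let $Y(\chi)$ be the supremum of $\log^+|f_\chi|$ on $\{\Re s\ge\kappa,\ |\Im s|\le1\}$. Then $Y\in L^2$, so $X(\chi)=\sum_{j\in\bZ}(Y(\chi\fp^{-ij})-|j|)^+$ is integrable, and $|f_\chi(s)|\le e^{X(\chi)+|\Im s|}$ for $\Re s\ge\kappa$. Put $f^\varepsilon(s)=\sum a_ne^{-\varepsilon n}n^{-s}$ for $0<\varepsilon\le1$. Moving the contour in $f^\varepsilon_\chi(2\kappa)=\frac1{2\pi i}\int f_\chi(2\kappa+w)\Gamma(w)\varepsilon^{-w}\dd w$ to $\Re w=-\kappa$ gives $|f^\varepsilon_\chi(2\kappa)|\le C_\kappa e^{X(\chi)}$. Hence $\|f^\varepsilon\|_{2\kappa}$ is bounded. Letting $\varepsilon\to0$ and using Montel's theorem, we find that $F_d$ is analytic in $\fp^{-2\kappa}\bD^d$ and that $\|f\|_{3\kappa}<\infty$.
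\end{remark}

Next we count zeros. If $f\in\sN_+$ is normalized, then there is a $\sigma_0$ such that all the functions $\varphi=A_df_\chi$ and $\varphi=f_\chi$ satisfy
\begin{equation}\label{eq:right}
|\varphi-1|\le1/2\quad\text{in }\bC_{\sigma_0}.
\end{equation}
Given $\sigma>0$, apply Jensen's formula in a large closed disc $K\subseteq\bC_0$ centered in $\bC_{\sigma_0}$. For every analytic $\varphi$ in $\bC_0$ satisfying \eqref{eq:right}, this gives
\begin{equation}\label{eq:count}
\nu_\sigma(\varphi)\le C\Bigl(1+\sup_K\log^+|\varphi|\Bigr).
\end{equation}
Fix a continuous probability density $\psi$ on $\bR$ supported in $[0,1]$, and set
$$\Lambda_\sigma(Z)=2\pi\sum_{s\in Z}(\Re s-\sigma)^+\psi(\Im s).$$
For $T>1$ we then have
\begin{equation}\label{eq:sandwich}
\frac{T-1}{T}\sM_{T-1}(Z,\sigma)\le\frac1{2T}\int_{-T}^T\Lambda_\sigma(Z-i\tau)\dd\tau\le\frac{T+1}{T}\sM_{T+1}(Z,\sigma).
\end{equation}
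The following is the form of Jensen's formula that we need; for $\sH^p$ compare \cite[Theorem 6.1]{And}.

\begin{lemma}\label{lem:jensen}
If $f\in\sN_+$ is normalized, then $\int_{\bT^\infty}\Lambda_\sigma(\sZ(f_\chi))\dd m_\infty(\chi)=\sJ(f,\sigma)$. For almost every $\chi$, we have $\sM_T(\sZ(f_\chi),\sigma)\to\sJ(f,\sigma)$ for all $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\sJ_d(\sigma)$ be the $d$th integral in \eqref{eq:jessen}. It is convex and vanishes for $\sigma>\sigma_0$. The mean over $\chi$ of the zero counting measure $\frac1{2\pi}\Delta\log|A_df_\chi|$ is $\frac1{2\pi}\sJ_d''(\mathrm{d}x)\dd t$, where $s=x+it$. Hence the mean of $\Lambda_\sigma(\sZ(A_df_\chi))$ is $\int(x-\sigma)^+\sJ_d''(\mathrm{d}x)=\sJ_d(\sigma)$. Let $d\to\infty$. Hurwitz's theorem gives convergence almost everywhere, and \eqref{eq:count} and Lemma~\ref{lem:vertical}(b) give an integrable majorant. This proves the first claim. For rational $\sigma$, the second follows from \eqref{eq:sandwich} and the ergodic theorem for the flow $\chi\mapsto\chi\fp^{-i\tau}$. It extends to all $\sigma$ by monotonicity, since $\sJ(f,\cdot)$ is convex and hence continuous.
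\end{proof}

\section{Dirichlet series with prescribed zeros}\label{sec:blaschke}

The aim of this section is the following stronger form of Theorem~\ref{thm:blaschke}.

\begin{theorem}\label{thm:family}
Let $(D^j)$ be an at most countable family of divisors with $\sum_jJ(D^j,r)<\infty$ for all $0<r<1$. Then there are normalized $g_j\in\sN_+$ with divisors $D^j$ such that $\sum_j\|g_j-1\|_\sigma<\infty$ for all $\sigma>0$.
\end{theorem}

As in the classical theory of canonical functions in several variables \cite{Sto}, we work on discs through the origin. Let $F$ be analytic in $\bD^d$ with $F(0)=1$, and put $\phi(w)=F(w\cdot\chi)$. Define $\beta_k(r,\chi)$ by
\begin{equation}\label{eq:slice}
\phi(w)=\prod_{|w_i|<r}\Bigl(1-\frac w{w_i}\Bigr)\exp\Bigl(\sum_{k\ge1}\beta_k(r,\chi)\frac{w^k}{k}\Bigr),\qquad|w|<r.
\end{equation}
Comparing Taylor coefficients, we find
\begin{equation}\label{eq:jump}
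\beta_k(R,\chi)-\beta_k(r,\chi)=\sum_{r\le|w_i|<R}w_i^{-k},\qquad r<R.
\end{equation}
If $\phi$ has no zeros of modulus $r$, then the residue theorem gives
\begin{equation}\label{eq:residue}
\beta_k(r,\chi)=\frac1{2\pi i}\int_{|w|=r}\frac{\phi'(w)}{\phi(w)}\frac{\mathrm{d}w}{w^k}.
\end{equation}
We would like to remove the exponential factor in \eqref{eq:slice}, but it does not depend analytically on $\chi$. The next lemma shows that, after an average in $r$, the defect is controlled by the zeros alone.

\begin{lemma}\label{lem:key}
For every $\delta>0$ there is a constant $B(\delta)$, independent of $d$, $F$ and $k\ge1$, such that
$$b(\chi)=\frac1\delta\int_{-6\delta}^{-5\delta}\beta_k(e^x,\chi)\dd x$$
satisfies $\|b-Q\|_2\le B(\delta)e^{6k\delta}J(F,e^{-\delta})$ for some polynomial $Q$ of weight $k$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ and $\tau=x+iy$, consider the smooth plurisubharmonic function
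$$U(z,\tau)=\tfrac12\log\bigl(|F(e^\tau\cdot z)|^2+\varepsilon\bigr).$$
Let $N_\varepsilon\ge0$ be defined as $N$, with $\frac12\log(|F|^2+\varepsilon)$ in place of $\log|F|$. Put $S=[-6\delta,-5\delta]\times[0,2\pi]$, and define near $\overline{\bD}{}^d$
$$b_\varepsilon(z)=\frac1{\pi\delta}\iint_Se^{-k\tau}U_\tau(z,\tau)\dd x\dd y,\qquad M(z)=\frac1\delta\int_{-6\delta}^{-3\delta}N_\varepsilon(e^x\cdot z)\dd x.$$
Subscripts $\tau,\bar\tau,j,\bar j$ denote Wirtinger derivatives in $\tau$ and $z_j$.

The complex Hessian of $U$ is positive semidefinite, so $|U_{\tau\bar j}|^2\le U_{\tau\bar\tau}U_{j\bar j}$. By the Cauchy--Schwarz inequality,
$$|(b_\varepsilon)_{\bar j}|^2\le e^{12k\delta}\Bigl(\frac1{\pi\delta}\iint_SU_{\tau\bar\tau}\dd x\dd y\Bigr)\Bigl(\frac1{\pi\delta}\iint_SU_{j\bar j}\dd x\dd y\Bigr).$$
The last factor is at most $2M_{j\bar j}$. The function $a(x)=N_\varepsilon(e^x\cdot z)$ is convex, non-decreasing and non-negative, so the preceding factor equals
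$$\frac{a'(-5\delta)-a'(-6\delta)}{2\delta}\le\frac{a(-4\delta)}{2\delta^2}\le\frac{M(z)}{2\delta^2}.$$
Since $2MM_{j\bar j}\le(M^2)_{j\bar j}$, we conclude that
\begin{equation}\label{eq:dbar}
|(b_\varepsilon)_{\bar j}|^2\le\frac{e^{12k\delta}}{2\delta^2}(M^2)_{j\bar j}\quad\text{on }\overline{\bD}{}^d.
\end{equation}

Let $Q_\varepsilon$ be the orthogonal projection of $b_\varepsilon|_{\bT^d}$ onto $H^2(\bT^d)$. It is a polynomial of weight $k$, because $b_\varepsilon(w\cdot z)=w^kb_\varepsilon(z)$ for $w\in\bT$. If $v$ is smooth on $\overline\bD$, then Stokes's theorem gives $\widehat v(-l)=\frac1\pi\int_\bD v_{\bar z}z^{l-1}\dd A$ for $l\ge1$, where $A$ is area measure. Bessel's inequality then gives $\sum_{l\ge1}|\widehat v(-l)|^2\le\frac1\pi\int_\bD|v_{\bar z}|^2\dd A$. Every frequency of $b_\varepsilon-Q_\varepsilon$ has a negative coordinate, and therefore
$$\|b_\varepsilon-Q_\varepsilon\|_2^2\le\sum_{j=1}^d\int_{\bT^{d-1}}\frac1\pi\int_\bD|(b_\varepsilon)_{\bar j}|^2\dd A(z_j)\dd m_{d-1}.$$
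Let $I(x_1,\dots,x_d)$ be the mean of the plurisubharmonic function $M^2$ over the torus of radii $e^{x_j}$. By \eqref{eq:dbar} and Green's formula, the $j$th term is at most $\frac14e^{12k\delta}\delta^{-2}\partial_jI(0)$. The sum over $j$ costs nothing, because $I$ is convex, non-decreasing and non-negative, and $\omega_j\ge1$:
$$\sum_j\partial_jI(0)\le\sum_j\omega_j\partial_jI(0)\le\frac{I(\delta\omega_1,\dots,\delta\omega_d)}{\delta}\le\frac9\delta\|N_\varepsilon\|_{2,e^{-2\delta}}^2.$$
Theorem~\ref{thm:holder} now yields $\|b_\varepsilon-Q_\varepsilon\|_2\le B(\delta)e^{6k\delta}\|N_\varepsilon\|_{1,e^{-\delta}}$.

Finally, let $\varepsilon\to0$. Then $\|N_\varepsilon\|_{1,e^{-\delta}}\to J(F,e^{-\delta})$. For $z=\chi$ and $w=e^\tau$, the function $2U_\tau$ tends to $w\phi'/\phi$ and is bounded by its modulus, which is integrable over $S$. Hence $b_\varepsilon\to b$ pointwise on $\bT^d$, by \eqref{eq:residue}. The polynomials $Q_\varepsilon$ are thus bounded in measure along a sequence $\varepsilon\to0$. They lie in a finite-dimensional space, so a subsequence converges to some $Q$. Fatou's lemma completes the proof.
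\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We may assume that $B(\delta)\ge1/\delta$. Choose $\delta_k\to0$ so slowly that
\begin{equation}\label{eq:slow}
B(\delta_k)\sum_jJ(D^j,e^{-\delta_k})=O(k).
\end{equation}
Fix a member $D$ of the family, a dimension $d$, and a function $F$ with divisor $D_d$ and $F(0)=1$. Let $b_k$ and $Q_k$ be given by Lemma~\ref{lem:key} with $\delta=\delta_k$. Let $0<r<1$. Below, $C_r$ depends only on $r$. By \eqref{eq:jump},
$$|\beta_k(r,\chi)-b_k(\chi)|\le r^{-k}n(e^{-5\delta_k},\chi)+e^{6k\delta_k}n(r,\chi).$$
Together with \eqref{eq:nJ} and Lemma~\ref{lem:key}, this gives
\begin{equation}\label{eq:beta}
\|\beta_k(r,\cdot)-Q_k\|_1\le C_rr^{-k}\eta_k(D),
\end{equation}
where $\eta_k(D)=e^{6k\delta_k}\bigl(B(\delta_k)J(D,e^{-\delta_k})+J(D,\sqrt r)\bigr)$. By \eqref{eq:slow},
\begin{equation}\label{eq:eta}
\sum_j\eta_k(D^j)\le e^{o(k)}.
\end{equation}

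We first check that $\sum_kQ_k/k$ converges locally uniformly in $\bD^d$. From \eqref{eq:slice} we compute
$$r^k\beta_k(r,\chi)=2k\int_\bT\log|\phi(rw)|\,\overline w^k\dd m_1(w)+\sum_{|w_i|<r}(\overline{w_i}/r)^k.$$
Thus $\|\beta_k(r,\cdot)\|_1=O(kr^{-k})$ for fixed $F$ and $r$. As $r<1$ is arbitrary, \eqref{eq:beta} gives $\limsup_k\|Q_k\|_1^{1/k}\le1$. Convergence follows because $Q_k$ has weight $k$ and at most $(k+1)^d$ terms. The function
$$G^{(d)}=F\exp\Bigl(-\sum_{k\ge1}\frac{Q_k}{k}\Bigr)$$
therefore has divisor $D_d$ and equals $1$ at the origin. It does not depend on $r$.

For $|w|\le r^2$, formula \eqref{eq:slice} shows that $\log|G^{(d)}(w\cdot\chi)|$ is at most
$$X(\chi)=N(r\cdot\chi)+n(r,\chi)+\sum_{k\ge1}r^{2k}|\beta_k(r,\chi)-Q_k(\chi)|.$$
The Borel--Carath\'eodory inequality then gives $|G^{(d)}(r^3\cdot\chi)-1|\le c(e^{X(\chi)}-1)$ with $c=2/(1-r)$. Since $1+c(e^X-1)\le e^{cX}$, we obtain from \eqref{eq:nJ} and \eqref{eq:beta} that
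\begin{equation}\label{eq:final}
\bigl\|\log(1+|G^{(d)}-1|)\bigr\|_{1,r^3}\le c\|X\|_1\le C_r\sum_{k\ge1}r^k\eta_k(D).
\end{equation}
The right-hand side is independent of $d$, so the functions $G^{(d)}$ have a diagonal limit $g$, which is normalized and satisfies the same estimate. For $d\ge e$, the restriction of $G^{(d)}$ to $\bD^e$ has divisor $D_e$. By Hurwitz's theorem, $g$ has divisor $D$. Summing \eqref{eq:final} over the family and using \eqref{eq:eta} and \eqref{eq:radii} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blaschke}]
Necessity follows from $\sJ(f,\sigma)\le\|f\|_\sigma$ for normalized $f$. Sufficiency is Theorem~\ref{thm:family} for a single divisor, in view of \eqref{eq:JJ}.
\end{proof}

\section{Common zeros and the factorization theorem}\label{sec:factor}

We first construct greatest common divisors. Let $f,g\in\sN_+$, where $f$ is normalized and has divisor $D$. Let $E_d$ be the largest divisor on $\bD^d$ with $E_d\le D_d$ on which $G_d$ vanishes, counting multiplicities. Then $E_{d+1}|_d\le E_d$, and the inequality may be strict. The decreasing limits
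$$E^\infty_e=\lim_{d\to\infty}E_d|_e$$
do form a divisor $E^\infty\le D$. By Theorem~\ref{thm:blaschke}, it is the divisor of a normalized $h\in\sN_+$, and $h$ divides $f$ and $g$ by Lemma~\ref{lem:division}. If a common factor of $f$ and $g$ has divisor $D'$, then $D'_e=D'_d|_e\le E_d|_e$ for all $d\ge e$, so this factor divides $h$. Thus $h$ is a greatest common divisor.

It remains to show that $h$ accounts for all the common zeros. This is not automatic, since distinct zeros of $A_df_\chi$ and $A_dg_\chi$ could merge as $d\to\infty$.

\begin{lemma}\label{lem:coprime}
If $h$ is a unit, then $\sZ(f_\chi,g_\chi)$ is empty for almost every $\chi$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$. We show that there are almost surely no common zeros in $\bC_\kappa$.

\emph{Step 1: the Abschnitte.} For $e\le d$, monotonicity of means gives $J(D_d-E_d,r)\ge J(D_e-E_d|_e,r)$. Hence
$$J(E_d,r)\le J(D,r)-J(D_e,r)+J(E_d|_e,r).$$
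As $E^\infty=0$, the last term vanishes for large $d$. Letting $d\to\infty$ and then $e\to\infty$, we see that $J(E_d,r)\to0$ for every $r<1$.

After dividing $F_d$ and $G_d$ by a function with divisor $E_d$, their common zero set $Y$ has dimension at most $d-2$. The image of $Y\times\bC_0$ under $(z,s)\mapsto z\fp^s$ is covered by countably many complex submanifolds of dimension less than $d$, each of which meets $\bT^d$ in a null set. So, almost surely, every common zero $s$ of $A_df_\chi$ and $A_dg_\chi$ satisfies $\chi\fp^{-s}\in E_d$. Apply Lemma~\ref{lem:jensen} to a function with divisor $E_d$, and use \eqref{eq:JJ} and invariance under vertical translations. It follows that the probability of a common zero in a given compact subset of $\bC_\kappa$ tends to zero. By the Borel--Cantelli lemma, there is a fixed sequence of dimensions along which, almost surely, every compact subset of $\bC_\kappa$ is eventually free of common zeros of $A_df_\chi$ and $A_dg_\chi$. From now on $d$ belongs to this sequence and satisfies $p_d^{\kappa/2}\ge3$.

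\emph{Step 2: a deformation.} For $(s,\zeta)\in\bC_\kappa\times3\bD$, define
$$\Phi_d(s,\zeta)=\lim_{e\to\infty}F_e\bigl(\chi_1p_1^{-s},\dots,\chi_dp_d^{-s},\zeta\chi_{d+1}p_{d+1}^{-s},\dots,\zeta\chi_ep_e^{-s}\bigr).$$
The $j$th argument has modulus at most $p_j^{-\kappa/2}$. For a compact set $L\subseteq\bC_\kappa\times3\bD$, the suprema over $L$ of $\log^+|F_e(\cdots)|$ therefore form a submartingale with means at most $C_L\|f\|_{\kappa/2}$. Such a submartingale is almost surely bounded. For large $\Re s$ the limit is an absolutely convergent series, since the powers of $\zeta$ multiply the $n$th term by at most $n^2$. By Vitali's theorem, $\Phi_d$ almost surely exists and is analytic. It satisfies
$$\Phi_d(s,0)=A_df_\chi(s),\qquad\Phi_d(s,1)=f_\chi(s),$$
and the mean of $\sup_L\log^+|\Phi_d|$ is at most $C_L\|f\|_{\kappa/2}$ for all $d$. Fatou's lemma, applied to a weighted sum over an exhausting sequence of sets $L$, shows that almost surely a subsequence of $(\Phi_d)$ is locally bounded. Along this subsequence, which depends on $\chi$, we have $\Phi_d(s,\zeta)\to f_\chi(s)$ locally uniformly, because this holds for large $\Re s$.

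Define $\Psi_d$ from $g$ in the same way, and let $X_d$ be the common zero set of $\Phi_d$ and $\Psi_d$. Multiplying $\chi_j$ by $e^{i\theta}$ for all $j>d$ preserves $m_\infty$ and rotates $X_d$ in the variable $\zeta$. Since $X_d$ has at most countably many isolated points, Fubini's theorem shows that almost surely no $X_d$ has an isolated point with $\zeta=1$.

\emph{Step 3: conclusion.} Take $\chi$ outside the null sets above, and suppose that $s_0\in\bC_\kappa$ is a common zero of $f_\chi$ and $g_\chi$. Choose an open disc $\Delta$ about $s_0$ with $\overline\Delta\subseteq\bC_\kappa$ and $f_\chi\ne0$ on $\partial\Delta$. For arbitrarily large $d$, the function $\Phi_d$ has no zeros on $\partial\Delta\times2\overline\bD$. The point $(s_0,1)$ is not isolated in $X_d$, so it lies on an irreducible curve in $X_d\cap(\Delta\times2\bD)$. The projection of this curve to $2\bD$ is proper, hence non-constant and surjective. In particular it takes the value $0$. Thus $A_df_\chi$ and $A_dg_\chi$ have a common zero in $\Delta$ for arbitrarily large $d$, contrary to Step 1.
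\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
We may assume that $f$ is normalized. The greatest common divisor of $f/h$ and $g/h$ is a unit, so (a) follows from Lemmas~\ref{lem:coprime} and~\ref{lem:jensen}.

For (b), consider the Riesz means $R_xf(s)=\sum_{n\le x}a_n(1-\log n/\log x)^4n^{-s}$ for integers $x\ge2$. By \cite{BK}, in the form \cite[Lemma 2.4]{And}, Carlson's condition implies
$$\lim_{x\to\infty}\sup_{\sigma>\kappa}\sup_{T\ge1}\frac1{2T}\int_{-T}^T|(R_xf-f)(\sigma+it)|\dd t=0\qquad\text{for all }\kappa>0.$$
Also $R_xf(\cdot+\kappa)\to f(\cdot+\kappa)$ in $\sH^2$, since $f(\cdot+\kappa)\in\sH^2$ by Lemma~\ref{lem:weissler}. The same statements hold for $g$. Let $\tau$ be uniformly distributed on $[-T,T]$. We claim that the pair $(f(\cdot+i\tau),g(\cdot+i\tau))$ converges in distribution to $(f_\chi,g_\chi)$ as $T\to\infty$, for the topology of locally uniform convergence in $\bC_0$. For $R_xf$ and $R_xg$ this is the Kronecker--Weyl theorem. The two approximations above and the sub-mean value inequality allow us to let $x\to\infty$.

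On the closed set of pairs $(\varphi_1,\varphi_2)$ for which $\varphi_1$ satisfies \eqref{eq:right}, the functional $\Lambda_\sigma(\sZ(\varphi_1,\varphi_2))$ is upper semicontinuous by Hurwitz's theorem. It is uniformly integrable for our distributions, by \eqref{eq:count} and because $\sup_K|f(\cdot+i\tau)|$ has bounded mean. Hence, by \eqref{eq:sandwich}, part (a) and Lemma~\ref{lem:jensen},
\[
\limsup_{T\to\infty}\sM_T(\sZ(f,g),\sigma)\le\int_{\bT^\infty}\Lambda_\sigma(\sZ(f_\chi,g_\chi))\dd m_\infty(\chi)=\sJ(h,\sigma).\qedhere
\]
\end{proof}

We now decompose divisors. Say that a divisor $P$ \emph{divides} $f\in\sN_+$ if every $F_d$ vanishes on $P_d$, counting multiplicities. Call $P\ne0$ \emph{prime} if it divides a product only when it divides one of the factors.

\begin{lemma}\label{lem:primes}
Every divisor $D$ is an at most countable sum of prime divisors, locally finite on each $\bD^d$.
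\end{lemma}

\begin{proof}
Let $Y_{d_0}$ be an irreducible component of $D_{d_0}$. Choose successively irreducible components $Y_d$ of $D_d$ with $Y_{d+1}\supseteq Y_d\times\{0\}$. For fixed $e$, the divisors $Y_d|_e$ increase with $d$ and are bounded by $D_e$. Their limits $P_e$ form a divisor $P\le D$ with $P_{d_0}\ge Y_{d_0}$. Suppose that $P$ divides $fg$. For every $d\ge d_0$, one of $F_d$ and $G_d$ vanishes on the irreducible set $Y_d$. If, say, $F_d$ does so for infinitely many $d$, then restriction to $\bD^e$ shows that $P$ divides $f$. Thus $P$ is prime.

Enumerate the irreducible components of all the $D_d$. At each step, take the first component still present and subtract a prime divisor containing it from what remains of $D$. Multiplicities are finite, so each component disappears after finitely many steps. The subtracted divisors therefore sum to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
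We may assume that $f$ is normalized. Write its divisor as $\sum_jP^j$ by Lemma~\ref{lem:primes}. Since $J$ is countably additive, Theorem~\ref{thm:family} gives normalized $g_j$ with divisors $P^j$ and $\sum_j\|g_j-1\|_\sigma<\infty$. They are prime by Lemma~\ref{lem:division}. By the Poisson inequality, the product of their $d$th Abschnitte converges absolutely and locally uniformly on $\bD^d$. This defines a series $g=\prod_jg_j$ with the same divisor as $f$. From $1+|ab-1|\le(1+|a-1|)(1+|b-1|)$ we get $\|g-1\|_\sigma\le\sum_j\|g_j-1\|_\sigma$. Thus $g\in\sN_+$, and $u=f/g$ is a unit by Lemma~\ref{lem:division}.

For uniqueness, consider any factorization as in the statement and any normalized prime $q$. Some Abschnitt of $q$ vanishes at a point of its polydisc. The corresponding Abschnitt of $\prod_{j>n}g_j$ is non-zero at that point for large $n$, so $q$ does not divide this tail. The number of $j$ for which $g_j/q$ is a unit is therefore the exponent of the largest power of $q$ dividing $f$, and this depends only on $f$ and $q$.

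By Lemma~\ref{lem:vertical}(b), almost surely $\sum_j\sup_d\sup_K|A_d(g_j)_\chi-1|<\infty$ for every compact $K\subseteq\bC_0$. We may thus let $d\to\infty$ in the factorization of $A_df_\chi$. As $u_\chi(1/u)_\chi=1$, this proves (a). Part (c) is Lemma~\ref{lem:coprime}, and the positivity in (b) follows from Lemmas~\ref{lem:division} and~\ref{lem:jensen}.

It remains to prove that the zeros of $q=g_j$ are almost surely simple. By Cauchy's estimate and Lemma~\ref{lem:vertical}(b), we have $q'\in\sN_+$. By Lemma~\ref{lem:coprime}, it suffices to show that $q$ does not divide $q'$. Suppose that $q'=qv$ with $v\in\sN_+$. For $z\in\bD^d$, the function $y(x)=Q_d(z\fp^{-x})$ then solves $y'(x)=V_d(z\fp^{-x})y(x)$ on $[0,\infty)$ and tends to $1$ at infinity. Hence $Q_d(z)=y(0)\neq0$. This makes $q$ a unit, a contradiction.
\end{proof}

\begin{remark}
The algebraic conclusions do not require $f(+\infty)\ne0$. If $f\ne0$, choose $e$ and $a\in\bD^e$ with $F_e(a)\neq0$. Compose each of the first $e$ variables with the M\"obius involution exchanging $0$ and $a_j$. By the Poisson inequality this defines an automorphism $\Theta$ of $\sN_+$, and for every $\sigma>0$ there are $C,\sigma'>0$ with $\|\Theta g\|_\sigma\le C\|g\|_{\sigma'}$. Since $\Theta f$ has non-zero constant term, greatest common divisors exist and unique factorization holds for all non-zero elements, with primes that need not be normalized.
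\end{remark}

\section{Zeros of functions in Hardy spaces}\label{sec:hardy}

We finish by proving Theorem~\ref{thm:hardy}. Part (a) is an analogue of the theorems of Rubel and Taylor \cite{RT} and Miles \cite{Mil}, in which growth is reduced by adding zeros. The scheme of adding a plurisubharmonic function and then using weighted $L^2$ estimates is familiar from the work of Khabibullin \cite{Kha}. To avoid dependence on the dimension we use the following statement. If $v$ is plurisubharmonic on $\bD^d$ and $v(0)=0$, then there is an analytic function $H$ with
\begin{equation}\label{eq:OT}
H(0)=1,\qquad\int_{\bD^d}|H|^2e^{-2v}\dd\lambda_d\le1,
\end{equation}
where $\lambda_d$ is normalized volume. This follows by applying B{\l}ocki's sharp form of the Ohsawa--Takegoshi theorem \cite[Theorem 1]{Blo} to one variable at a time.

\begin{proof}[Proof of Theorem~\ref{thm:hardy}(a)]
Suppose that (i) holds. Then $\nu_{2\sigma}(f_\chi)\le\nu_\sigma(g_\chi)$, and $\sup_K|g_\chi|$ is integrable for compact $K\subseteq\bC_0$. So (ii) follows from \eqref{eq:count}.

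Assume (ii) and fix $\kappa>0$. The function
$$\gamma(t)=\frac{\cosh(1/2)-\cos(t/2)}{1+t^2}$$
is entire, is comparable to $(1+t^2)^{-1}$ on $\bR$, and satisfies $|\gamma(t+ix)|\le Ce^{x/2}(1+t^2)^{-1}$ for $x\ge0$. Put
$$W_d(z)=\int_\bR\gamma(t)\log|F_d(z\fp^{-it})|\dd t.$$
This function is plurisubharmonic on $\bD^d$ and vanishes at $0$.

We first express $W_d$ through zeros. Let $\theta(x+it)=\int_0^x\Re\gamma(t+iy)\dd y$ for $x\ge0$, and $\theta=0$ for $x<0$. Then $\theta$ is continuous, and its distributional Laplacian is the measure $\gamma(t)\dd t$ on the imaginary axis. Both $\theta$ and its gradient are $O(e^{x/2}(1+t^2)^{-1})$. The function $\log|A_df_\chi(\kappa+x+it)|$ is uniformly locally integrable for $x\ge0$, and it is $O(2^{-x})$ as $x\to\infty$. As $1/2<\log2$, Green's formula applies and gives
\begin{equation}\label{eq:green}
W_d(\chi\fp^{-\kappa})=2\pi\sum_{s\in\sZ(A_df_\chi)}\theta(s-\kappa).
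\end{equation}
All these zeros satisfy $\Re s\le\sigma_0$. By Hurwitz's theorem, \eqref{eq:count} and Lemma~\ref{lem:vertical}(b), the submartingale \eqref{eq:green} converges in $L^1$ to the corresponding sum over $\sZ(f_\chi)$. That sum is at most
$$C\sum_{j\in\bZ}\frac{\nu_\kappa(f_{\chi\fp^{-ij}})}{1+j^2},$$
which has an exponential moment by (ii) and convexity. By the conditional Jensen inequality, the functions $\exp(\lambda W_d(\chi\fp^{-\kappa}))$ are bounded in $L^1$ for some $\lambda>0$. Lemma~\ref{lem:weissler} improves this to
\begin{equation}\label{eq:allmoments}
\sup_d\int_{\bT^d}\exp\bigl(\lambda W_d(\chi\fp^{-2\kappa})\bigr)\dd m_d(\chi)<\infty\qquad\text{for every }\lambda>0.
\end{equation}

Let $P(t)=\kappa/(\pi(\kappa^2+t^2))$ be the Poisson kernel, and choose $c$ with $c\gamma\ge P$. Then
$$v(z)=\int_\bR\bigl(c\gamma(t)-P(t)\bigr)\log|F_d(z\fp^{-2\kappa-it})|\dd t$$
is plurisubharmonic and $v(0)=0$. The Poisson inequality in the half-plane gives
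$$\log|F_d(z\fp^{-3\kappa})|+v(z)\le cW_d(z\fp^{-2\kappa}).$$
Take $H$ as in \eqref{eq:OT} and set $G(z)=H(z)F_d(z\fp^{-3\kappa})$. By the Cauchy--Schwarz inequality and \eqref{eq:allmoments}, $\int_{\bD^d}|G|\dd\lambda_d$ is bounded independently of $d$.

The mean of a non-negative subharmonic function over $\varrho\bT$ is at most $(1-\varrho^2)^{-1}$ times its mean over $\bD$. If $\varrho\le e^{-1/2}$, then the factor can be replaced by $1$, by convexity of the means and since $\int_\bD\log|z|\dd\lambda_1=-1/2$. As $p_j^{-\kappa}\to0$, the mean of $|G|$ over $\fp^{-\kappa}\bT^d$ is bounded independently of $d$. By Lemma~\ref{lem:weissler}, the functions $G(z\fp^{-2\kappa})$ have uniformly bounded norms in $H^p(\bD^d)$. A diagonal limit is a normalized $g\in\sH^p$ whose Abschnitte are divisible by those of $f(\cdot+5\kappa)$. Lemma~\ref{lem:division} now gives (i) with $\sigma=5\kappa$.
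\end{proof}

Part (b) shows that the additional zeros in (a) cannot be avoided. It is an amplified form of Lindel\"of's observation that $\sin\pi z$ has exponential type, while no function with exactly the zeros of $1/\Gamma$ does.

\begin{proof}[Proof of Theorem~\ref{thm:hardy}(b)]
Fix an integer $m\ge3$, and put $k=m^2+1$. For large $d$, let $\xi_1,\dots,\xi_L$ be independent and uniformly distributed on $\bT^d$, where $L=d^m+1$. Set
$$\ell_i(z)=d^{-1/2-1/m}\sum_{j=1}^d\xi_{ij}z_j,\qquad\Pi=\prod_{i=1}^L\bigl(1+|\ell_i|^k+|\ell_i|^{k+1}\bigr).$$
For fixed $\chi\in\bT^d$, the variables $\ell_i(\chi)$ are independent. By Khintchine's inequality, the expectation of $\int\Pi^m\dd m_d$ is at most $(1+C_md^{-m-1/m})^L$, which tends to $1$ as $d\to\infty$. Since $\Pi\ge1$, Markov's inequality and Hoeffding's inequality show that, with probability tending to one,
\begin{equation}\label{eq:block}
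\int_{\bT^d}\Pi^m\dd m_d\le1+2^{-m},\qquad\Bigl|\sum_j\xi_{ij}\overline{\xi_{i'j}}\Bigr|\le d^{2/3}\quad(i\ne i').
\end{equation}
Fix such vectors, with $d=d_m>2d_{m-1}$. The points $z^{(i)}=d^{-1/2+1/m}\overline{\xi_i}$ satisfy $\ell_i(z^{(i)})=1$ and $|\ell_{i'}(z^{(i)})|\le d^{-1/3}$ for $i'\ne i$. The homogeneous polynomials of degree $m$ form a space of dimension less than $L$, so there are $c_i$, not all zero, with
\begin{equation}\label{eq:relation}
\sum_ic_iP(z^{(i)})=0\qquad\text{for every such polynomial }P.
\end{equation}
Multiplying the $\xi_i$ by unimodular constants does not affect \eqref{eq:block}, and in this way we can arrange that $c_i\ge0$.

Attach the variables of the $m$th block to the primes $p_{d+1},\dots,p_{2d}$, where $d=d_m$, and define
$$f=\prod_m\prod_i(1-\ell_i^k),\qquad g=\prod_m\prod_i(1-\ell_i^{k+1}).$$
Different blocks use different primes, so $f$ and $g$ belong to every $\sH^p$ by \eqref{eq:block}. No two of the forms $\ell_i$ are proportional, and $1$ is the only common root of $1-w^k$ and $1-w^{k+1}$. Hence the divisor of a greatest common divisor $h$ is the sum of all the hyperplanes $\{\ell_i=1\}$.

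Suppose that $h$ is normalized and $h(\cdot+\sigma)\in\sH^1$ for some $\sigma<1/2$. By Lemma~\ref{lem:weissler}, after increasing $\sigma$ we may assume that $0<\sigma<1/2$ and $h(\cdot+\sigma)\in\sH^2$. Fix $0<\eta<\min\{1/3,1/2-\sigma\}$. Let $m$ be large, and let $H$ be obtained from $h$ by setting all variables outside the $m$th block to zero. Since $p_{2d}=d^{1+o(1)}$, the coordinates of $wz^{(i)}$ have modulus at most $\frac12p_{2d}^{-\sigma}$ when $|w|\le d^\eta$. For such $w$, the Cauchy--Schwarz inequality gives
$$|H(wz^{(i)})|\le(4/3)^{d/2}\|h(\cdot+\sigma)\|_{\sH^2}\le e^d.$$
Because $\eta<1/3$, the only zero of $H(wz^{(i)})$ in this disc is a simple zero at $w=1$. Thus
$$H(wz^{(i)})=(1-w)e^{\phi_i(w)},\qquad\phi_i(0)=0,$$
and $\Re\phi_i\le d$ on the circle $|w|=d^\eta\ge2$. By Carath\'eodory's inequality, the $m$th Taylor coefficient of $\phi_i$ has modulus at most $2d^{1-\eta m}$, which is less than $1/m$ for large $m$. Let $P$ be the homogeneous part of degree $m$ in the Taylor series of $\log H$. The $m$th coefficient of $\log(1-w)$ is $-1/m$, so $\Re P(z^{(i)})<0$ for every $i$. This contradicts \eqref{eq:relation}.
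\end{proof}

Our estimates hold in each half-plane $\bC_\sigma$ with $\sigma>0$, and we have made no attempt to control them at the imaginary axis. This leaves the following problem.

\begin{question}
Let $g$ be a prime factor of a function in $\sH^p$. How slowly can $\|ug\|_\sigma$ be made to grow as $\sigma\downarrow0$ by a suitable choice of the unit $u$?
\end{question}

\end{document}
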